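\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Lin}{\mathcal{L}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof that bi-freeness is the vanishing of mixed cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Charlesworth, Nelson, and Skoufranis that two-faced families are bi-free exactly when they are combinatorially-bi-free.
Arbitrary $(\ell,r)$-cumulants are realized by four-term operators on an algebraic Fock space.
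When the mixed cumulants are chosen to be zero, these operators are left and right operators on a free product, and both implications follow.
The only combinatorial step is one induction, in which no terms cancel.
\end{abstract}

\maketitle

\section{Introduction}

Voiculescu defined bi-free independence in \cite{V14} by letting left and right variables act on the two ends of a free product of vector spaces.
Mastnak and Nica \cite{MN} then introduced the $(\ell,r)$-cumulants and asked whether bi-freeness amounts to the vanishing of the mixed ones, a condition they called combinatorial-bi-freeness.
Charlesworth, Nelson, and Skoufranis showed in Theorem 4.3.1 of \cite{CNS} that it does.

The proof in \cite{CNS} expands a mixed moment over shaded diagrams and their lateral refinements.
The resulting signed coefficients are matched with sums of M\"obius functions by moving nodes until all are on the left, where Speicher's theorem on free cumulants \cite{Sp} applies.
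This method was extended in \cite{CNS2,GS}.
The shortest earlier route we know comes from rearranging the arguments of Charlesworth \cite{C} on alternating centred moments.
It has three steps: an induction on the free product showing that bi-free families satisfy his moment condition, a cancellation over isolated intervals showing that combinatorially-bi-free families satisfy it, and a centring argument showing that the condition determines all mixed moments.
There is also a general theory of cumulants for universal products \cite{MS,GV}, in which the partitions attached to a given product must still be identified.

In this paper we avoid computing the moments of general operators on a free product.
A bi-free joint distribution does not depend on how the individual families are represented, so it suffices to find one representation in which the cumulants can be read off.
We take the Fock space over the algebra of non-empty words in the variables.
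A tensor factor holds a block of a partition which is still being built, and the block is evaluated by the cumulant functional when it is finished.
The proof uses no M\"obius function, no centring, and no theorem of free probability.

The strategy of using a universal Fock space model is that of Voiculescu \cite{V86} and Nica \cite{N} in the one-sided case.
Two such models have been proposed for pairs of faces.
The canonical operators of \cite{MN} respect free products but realize only special cumulants, while the model in Section 6 of \cite{CNS} realizes all cumulants but is not built from left and right actions on a free product.
The model used here has both properties.
Its operators are algebraic forms of the sums of creation, annihilation, gauge, and scalar operators which realize freely infinitely divisible distributions; see Glockner, Sch\"urmann, and Speicher \cite{GSS} and Lecture 13 of \cite{NS}.
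Their left and right versions on Hilbert space were used by Gu, Huang, and Mingo \cite{GHM} and by Gao \cite{G} to study bi-free infinite divisibility, with the theorem of \cite{CNS} already available.
Our contribution is the observation that, once positivity is dropped, these operators model \emph{every} two-faced family and thereby prove that theorem.

Section \ref{sec:prelim} contains the definitions, together with Voiculescu's proof that bi-free joint distributions are well defined.
In Section \ref{sec:fock} we construct the operators, compute their moments, and identify the Fock space of a direct sum with a free product.
The equivalence, Theorem \ref{main}, is deduced in Section \ref{sec:main}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Bi-free independence}

A non-commutative probability space $(\A,\varphi)$ is a unital complex algebra with a linear functional satisfying $\varphi(1)=1$.
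Fix disjoint sets $I$ and $J$.
A two-faced family is a family $(z_s)_{s\in I\sqcup J}$ in $\A$, with left face indexed by $I$ and right face indexed by $J$.
We consider two-faced families $z^k$ indexed by a set $K$; the setting of \cite{CNS} is $K=\{',''\}$.
Their \emph{joint distribution} is the collection of moments
\[
\varphi\big(z^{\epsilon(1)}_{\alpha(1)}\cdots z^{\epsilon(n)}_{\alpha(n)}\big),
\qquad n\geq1,\quad \alpha\colon\{1,\ldots,n\}\to I\sqcup J,\quad \epsilon\colon\{1,\ldots,n\}\to K.
\]
The \emph{distribution} of $z^k$ consists of those moments with $\epsilon\equiv k$.

A vector space with specified state-vector is a space $\X=\C\xi\oplus\mathring\X$ with $\xi\neq0$.
For $T\in\Lin(\X)$ let $\omega(T)$ be the coefficient of $\xi$ in $T\xi$.
The free product of such spaces $\X^k=\C\xi^k\oplus\mathring\X^k$, $k\in K$, is
\[
\X=\C\xi\oplus\bigoplus_{m\geq1}\ \bigoplus_{k_1\neq k_2,\ \ldots,\ k_{m-1}\neq k_m}\mathring\X^{k_1}\otimes\cdots\otimes\mathring\X^{k_m}.
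\]
Let $\X(\ell,k)$ be the sum of $\C\xi$ and the summands with $k_1\neq k$, and let $\X(r,k)$ be the sum of $\C\xi$ and the summands with $k_m\neq k$.
Concatenation of tensors, with state-vectors treated as empty tensors, gives isomorphisms
\begin{equation}\label{factor}
\X^k\otimes\X(\ell,k)\cong\X\cong\X(r,k)\otimes\X^k.
\end{equation}
For $T\in\Lin(\X^k)$, the operators $\lambda_k(T)$ and $\rho_k(T)$ on $\X$ are $T\otimes1$ in the first factorization and $1\otimes T$ in the second.
Given a two-faced family $T^k$ in $\Lin(\X^k)$, write
\[
\widetilde T^k=\big((\lambda_k(T^k_i))_{i\in I},\ (\rho_k(T^k_j))_{j\in J}\big).
\]

\begin{defi}[\cite{V14}]\label{bifree}
The families $(z^k)_{k\in K}$ are \emph{bi-free} if, for some choice of the spaces $\X^k$ and the families $T^k$, they have the same joint distribution as $(\widetilde T^k)_{k\in K}$ has in $(\Lin(\X),\omega)$.
\end{defi}

The following is Corollary 2.10(a) of \cite{V14}. We include Voiculescu's argument for completeness.

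\begin{lem}\label{welldefined}
The joint distribution of bi-free families is determined by their individual distributions.
\end{lem}

\begin{proof}
Let $(z^k)_{k\in K}$ be bi-free, with $\X^k$ and $T^k$ as in the definition.
Both $\lambda_k(T)$ and $\rho_k(T)$ act as $T$ on the subspace $\C\xi\oplus\mathring\X^k\cong\X^k$ of $\X$, so $T^k$ has the same distribution as $z^k$.

Let $\Y^k=\C\langle x_s : s\in I\sqcup J\rangle$, with state-vector $1$ and $\mathring\Y^k=\{p : \varphi(p(z^k))=0\}$, and let $M^k_s$ be left multiplication by $x_s$.
These objects depend only on the distribution of $z^k$.
The map $S_k\colon\Y^k\to\X^k$, $p\mapsto p(T^k)\xi^k$, sends $1$ to $\xi^k$, sends $\mathring\Y^k$ into $\mathring\X^k$, and satisfies $S_kM^k_s=T^k_sS_k$.
Applying the maps $S_k$ to each tensor factor gives a map $S\colon\Y\to\X$ between the free products which preserves the state-vector and its coefficient.
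In the factorizations \eqref{factor} it equals $S_k\otimes S|_{\Y(\ell,k)}$ and $S|_{\Y(r,k)}\otimes S_k$, so $S\widetilde M^k_s=\widetilde T^k_sS$.
Hence $(\widetilde T^k)_{k\in K}$ has the same joint distribution as $(\widetilde M^k)_{k\in K}$.
\end{proof}

\begin{rem}
One may ask in Definition \ref{bifree} that $z^k_s\mapsto T^k_s$ extend to homomorphisms on the unital subalgebras of $\A$ generated by the two faces.
This gives the same notion (see 2.12 of \cite{V14}): by Lemma \ref{welldefined}, bi-free families can always be represented by left multiplication on $\X^k=\A=\C1\oplus\ker\varphi$.
\end{rem}

\subsection{Bi-non-crossing partitions}

Given $\chi\colon\{1,\ldots,n\}\to\{\ell,r\}$, order $\{1,\ldots,n\}$ by listing $\chi^{-1}(\ell)$ in increasing order and then $\chi^{-1}(r)$ in decreasing order.
Denote this order by $\prec$.
A \emph{crossing} of a partition is a quadruple $t\prec u\prec v\prec w$ with $t,v$ in one block and $u,w$ in another.
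The partitions without crossings are called \emph{bi-non-crossing} and form the set $BNC(\chi)$ of \cite{CNS}, written $\mathcal P^{(\chi)}(n)$ in \cite{MN}.

We need only two features of $\prec$.
The point $1$ is first if $\chi(1)=\ell$ and last if $\chi(1)=r$, and deleting it leaves the order associated with $\chi|_{\{2,\ldots,n\}}$.

\subsection{Combinatorial-bi-free independence}

The $(\ell,r)$-cumulants of \cite{MN} are the multilinear functionals $\kappa_\chi\colon\A^n\to\C$ defined recursively by
\begin{equation}\label{mc}
\varphi(y_1\cdots y_n)=\sum_{\pi\in BNC(\chi)}\ \prod_{V\in\pi}\kappa_{\chi|_V}\big((y_1,\ldots,y_n)|_V\big),
\end{equation}
where each block $V$ is read in the usual increasing order.
For $\alpha$ and $\epsilon$ as above, let $\chi$ be given by $\chi^{-1}(\ell)=\alpha^{-1}(I)$ and put
\[
\kappa_\alpha(z^\epsilon):=\kappa_\chi\big(z^{\epsilon(1)}_{\alpha(1)},\ldots,z^{\epsilon(n)}_{\alpha(n)}\big).
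\]
When $\epsilon\equiv k$ we write $\kappa_\alpha(z^k)$.

\begin{defi}[\cite{MN}]
The families $(z^k)_{k\in K}$ are \emph{combinatorially-bi-free} if $\kappa_\alpha(z^\epsilon)=0$ for every $\alpha$ and every non-constant $\epsilon$.
\end{defi}

\begin{rem}\label{unique}
The one-block partition contributes $\kappa_\chi(y_1,\ldots,y_n)$ to \eqref{mc}, and all other terms involve shorter tuples.
By induction on $n$, the numbers $\kappa_\alpha(z^\epsilon)$ are therefore the only ones, indexed by the pairs $(\alpha,\epsilon)$, which reproduce the joint moments through \eqref{mc}.
In particular, these numbers and the joint distribution determine each other, and likewise for each single family.
\end{rem}

\section{Left and Right Operators on a Fock Space}
\label{sec:fock}

\subsection{A construction}

Let $H$ be an associative complex algebra, not necessarily unital, and let $\theta\colon H\to\C$ be any linear functional.
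Consider the algebraic Fock space
\[
\F(H)=\C\Omega\oplus\bigoplus_{m\geq1}H^{\otimes m},
\]
whose state-vector $\Omega$ is regarded as the empty tensor.
For $a\in H$, define $L_a,R_a\in\Lin(\F(H))$ on $\eta=h_1\otimes\cdots\otimes h_m$ by
\begin{align}
L_a\eta&=a\otimes\eta+\theta(a)\eta+ah_1\otimes h_2\otimes\cdots\otimes h_m+\theta(ah_1)\,h_2\otimes\cdots\otimes h_m,\label{L}\\
R_a\eta&=\eta\otimes a+\theta(a)\eta+h_1\otimes\cdots\otimes h_{m-1}\otimes ah_m+\theta(ah_m)\,h_1\otimes\cdots\otimes h_{m-1}.\label{R}
\end{align}
The last two terms in each line are omitted when $m=0$.
Note that $R_a$ also multiplies by $a$ on the \emph{left} of the factor it meets.
This is how a factor records the order in which the left and right operators were applied.

\begin{ex}
For $a,b\in H$,
\[
L_aR_b\Omega=\big(a\otimes b+\theta(a)b+\theta(b)a+\theta(a)\theta(b)\Omega\big)+\big(ab+\theta(ab)\Omega\big).
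\]
The two brackets correspond to the partitions $\{\{1\},\{2\}\}$ and $\{\{1,2\}\}$.
Each block is either kept as a tensor factor or evaluated by $\theta$.
\end{ex}

\subsection{Computing moments}

The one-sided case of the expansion \eqref{wick} below is known from the theory of free Wick products; see Anshelevich \cite{A} and Kusalik, Mingo, and Speicher \cite{KMS}.
Allowing two sides costs nothing, because each new point arrives at an end of the order $\prec$.

\begin{prop}\label{moments}
Let $a_1,\ldots,a_n\in H$ and $\chi\colon\{1,\ldots,n\}\to\{\ell,r\}$.
Put $Z_t=L_{a_t}$ if $\chi(t)=\ell$ and $Z_t=R_{a_t}$ if $\chi(t)=r$.
For $V=\{t_1<\cdots<t_p\}$ write $a_V=a_{t_1}\cdots a_{t_p}$.
Then
\[
\omega(Z_1\cdots Z_n)=\sum_{\pi\in BNC(\chi)}\ \prod_{V\in\pi}\theta(a_V).
\]
\end{prop}

\begin{proof}
Call a block \emph{outer} if none of its points lies, in the order $\prec$, between two points of another block.
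Of two distinct outer blocks, one entirely precedes the other.
A \emph{marked partition} is a pair $(\pi,O)$, where $\pi$ is bi-non-crossing and $O=\{V_1\prec\cdots\prec V_m\}$ is a possibly empty set of outer blocks of $\pi$.
The blocks in $O$ are called \emph{open} and the others \emph{closed}.
Define
\[
\operatorname{wt}(\pi,O)=\Big(\prod_{V\in\pi\setminus O}\theta(a_V)\Big)\,a_{V_1}\otimes\cdots\otimes a_{V_m}.
\]
We claim that
\begin{equation}\label{wick}
Z_1\cdots Z_n\Omega=\sum_{(\pi,O)}\operatorname{wt}(\pi,O),
\end{equation}
the sum being over all marked partitions of $\{1,\ldots,n\}$.
The proposition follows by taking the coefficient of $\Omega$, which selects the terms with $O=\emptyset$.

For $n=0$ both sides of \eqref{wick} are $\Omega$.
Let $n\geq1$ and assume the claim for $Z_2\cdots Z_n$.
Suppose $\chi(1)=\ell$, so that $1$ is the first point for $\prec$.
A marked partition $(\sigma,O)$ of $\{2,\ldots,n\}$, with $O=\{V_1\prec\cdots\prec V_m\}$, may be extended by the following moves:
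\begin{enumerate}
\item[(i)] add $\{1\}$ as an open block;
\item[(ii)] add $\{1\}$ as a closed block;
\item[(iii)] if $m\geq1$, adjoin $1$ to $V_1$ and leave this block open;
\item[(iv)] if $m\geq1$, adjoin $1$ to $V_1$ and close this block.
\end{enumerate}
Each move produces a marked partition.
This is clear for (i) and (ii).
In (iii) and (iv), a new crossing would have the form $1\prec u\prec v\prec w$ with $v\in V_1$ and $u,w$ in another block, which is impossible since $V_1$ is outer.
The enlarged block is outer, and $V_2,\ldots,V_m$ remain outer because they come after it.
Since $a_{\{1\}\cup V_1}=a_1a_{V_1}$, the weights of the extensions are precisely the terms of $L_{a_1}\operatorname{wt}(\sigma,O)$ listed in \eqref{L}.

It remains to see that each marked partition $(\pi,P)$ of $\{1,\ldots,n\}$ arises exactly once.
Let $B$ be the block containing $1$, and let $\sigma$ be the restriction of $\pi$ to $\{2,\ldots,n\}$.
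If $B=\{1\}$, then $(\pi,P)$ arises only from $(\sigma,P\setminus\{B\})$, by (i) if $B$ is open and by (ii) if it is closed.
Otherwise, put $V=B\setminus\{1\}$.
The block $B$ is outer, because a point $v\in V$ between two points $u,w$ of another block would give the crossing $1\prec u\prec v\prec w$.
As $B$ contains the first point, it precedes every other block in $P$.
Thus $O=(P\setminus\{B\})\cup\{V\}$ is a set of outer blocks of $\sigma$ whose first member is $V$.
So $(\pi,P)$ arises from $(\sigma,O)$, by (iii) if $B$ is open and by (iv) if it is closed, and in no other way.

If $\chi(1)=r$, then $1$ is the last point for $\prec$.
The same argument applies with $\prec$ reversed, using $V_m$ in place of $V_1$ and \eqref{R} in place of \eqref{L}.
Here $a_{\{1\}\cup V_m}=a_1a_{V_m}$, since these products are taken in the usual order of the integers.
\end{proof}

\subsection{The Fock space as a free product}

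Suppose now that $H=\bigoplus_{k\in K}H_k$ is a direct sum of algebras, so that $H_kH_{k'}=0$ for $k\neq k'$.
For $a\in H_k$, let $L^k_a$ and $R^k_a$ be the operators on $\F(H_k)$ obtained from the pair $(H_k,\theta|_{H_k})$.
The next observation is the algebraic form of 6.3 of \cite{V14} and Remark 3.5 of \cite{GHM}.

\begin{prop}\label{freeproduct}
The space $\F(H)$ is the free product of the spaces $\F(H_k)$, and for $a\in H_k$ we have
\[
L_a=\lambda_k(L^k_a)\qquad\text{and}\qquad R_a=\rho_k(R^k_a).
\]
\end{prop}

\begin{proof}
Decompose $H^{\otimes m}$ as the direct sum of the spaces $H_{k_1}\otimes\cdots\otimes H_{k_m}$, and group the factors into maximal runs with the same index.
This identifies $\F(H)$ with the free product $\X$ of the spaces $\X^k=\F(H_k)$.
The subspace $\X(\ell,k)$ is spanned by $\Omega$ and the tensors whose first factor lies in some $H_{k'}$ with $k'\neq k$.

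Let $\eta$ be one of these spanning vectors and let $\zeta\in H_k^{\otimes p}$ with $p\geq0$.
We must show that $L_a(\zeta\otimes\eta)=(L^k_a\zeta)\otimes\eta$.
For $p\geq1$ this is immediate, since \eqref{L} involves only the first factor.
For $p=0$, the last two terms of $L_a\eta$ are absent or vanish because $aH_{k'}=0$, so
\[
L_a\eta=a\otimes\eta+\theta(a)\eta=(L^k_a\Omega)\otimes\eta.
\]
The proof for $R_a$ is the same, with the last factor in place of the first.
\end{proof}

\section{Equivalence of the Two Notions of Independence}
\label{sec:main}

\subsection{The main theorem}

\begin{thm}[Theorem 4.3.1 of \cite{CNS} when $|K|=2$]\label{main}
Two-faced families $(z^k)_{k\in K}$ in a non-commutative probability space $(\A,\varphi)$ are bi-free if and only if they are combinatorially-bi-free.
\end{thm}

\begin{proof}
Let $H_k$ be the algebra of non-commutative polynomials without constant term in the variables $x^k_s$, $s\in I\sqcup J$.
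Let $H=\bigoplus_{k\in K}H_k$ be the direct sum of these algebras, and define $\theta$ on its basis of monomials by
\[
\theta\big(x^k_{\alpha(1)}\cdots x^k_{\alpha(n)}\big):=\kappa_\alpha(z^k).
\]
Consider the two-faced families
\[
Z^k=\big((L_{x^k_i})_{i\in I},\ (R_{x^k_j})_{j\in J}\big),\qquad k\in K,
\]
in $(\Lin(\F(H)),\omega)$.
They are bi-free by Proposition \ref{freeproduct}.
By Proposition \ref{moments} and Remark \ref{unique}, their cumulants are
\begin{equation}\label{model}
\kappa_\alpha(Z^\epsilon)=\theta\big(x^{\epsilon(1)}_{\alpha(1)}\cdots x^{\epsilon(n)}_{\alpha(n)}\big)=
\begin{cases}
\kappa_\alpha(z^k)&\text{if }\epsilon\equiv k,\\
0&\text{if $\epsilon$ is not constant,}
\end{cases}
\end{equation}
since products of elements from different summands of $H$ are zero.
In particular, $Z^k$ has the same distribution as $z^k$ for every $k$.

If the $z^k$ are bi-free, then by Lemma \ref{welldefined} they have the same joint distribution as the $Z^k$.
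Their mixed cumulants therefore vanish by \eqref{model}.

Conversely, if the $z^k$ are combinatorially-bi-free, then \eqref{model} shows that $\kappa_\alpha(z^\epsilon)=\kappa_\alpha(Z^\epsilon)$ for all $\alpha$ and $\epsilon$.
So the $z^k$ have the same joint distribution as the bi-free families $Z^k$, and hence are bi-free.
\end{proof}

\subsection{Further remarks}

\begin{rem}
The proof is unchanged if $I$ and $J$ depend on $k$.
Taking them to index all the elements of the left and right algebras gives the theorem for arbitrary families of pairs of faces.
Taking $J=\emptyset$ gives Speicher's characterization of freeness \cite{Sp}, since freeness is bi-freeness with trivial right faces (Proposition 2.15 of \cite{V14}).
\end{rem}

\begin{rem}
When $|K|=1$, formula \eqref{model} says that every two-faced family is modelled by the operators \eqref{L} and \eqref{R}.
This gives an alternative to the operator model in Section 6 of \cite{CNS}.
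The interleavings of tensors needed there do not appear here, because each unfinished block occupies a single tensor factor.
\end{rem}

\end{document}
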